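# Spinor Bose-Einstein Condensate Interferometer beyond the Undepleted Pump Approximation: Exact Large-$N$ Solution and Optimal Initial State

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-changing collisions turn an $f=1$ Bose-Einstein condensate into an interferometer that generates its own entanglement. Analytical expressions for its phase sensitivity have relied on the undepleted pump approximation, which excludes the regime where the sensitivity is best. We solve the three-step sequence for the full spin Hamiltonian in the limit of large atom number $N$, for an arbitrary seed and with a finite fraction of the atoms in the side modes. For every seed, the mean side mode population yields a sensitivity proportional to $1/N$ after a time of order $\ln N$, without reversing the interaction. The unseeded resonant device reaches a value below $19/N$. Large single-sided seeds, which help when the pump is undepleted, degrade the performance. The optimum over seeds and over functions of the measured population is $2/(\eta N)$, where $\eta$ is the maximal depletion. Since $\eta$ can be tuned toward 1, the device approaches the absolute bound $2/N$.

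## I. Introduction

Entanglement can improve the precision of a phase measurement with $N$ particles from the standard quantum limit, proportional to $1/\sqrt N$, to Heisenberg scaling, proportional to $1/N$ [1]. SU(1,1) interferometers [2] create the entanglement inside the device by parametric amplification. In an $f=1$ spinor Bose-Einstein condensate (BEC), the amplifier is the collision that converts two $m=0$ pump atoms into a pair of $m=\pm1$ side mode atoms [3].

Jie, Guan, and Blume [4] derived the phase sensitivity of this device for general initial states within the undepleted pump approximation (UPA). They analyzed Fock and coherent spin states and found that seeding the side modes can improve the sensitivity at fixed interferometer parameters. Arbitrary inputs have also been treated for SU(1,1) interferometers with homodyne detection [5]. Such formulas require the side modes to hold a small fraction of the atoms. They therefore do not determine how well the device can use all $N$ atoms.

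The depleted regime has been studied mainly by numerics and experiment. Gabbrielli *et al.* [6] fitted a Fisher information proportional to $N^2$ for an unseeded device in which the interaction is reversed for the readout. Seeding was simulated in Refs. [7,8]. Liu *et al.* [9] replaced time reversal by the nearly cyclic spin dynamics and beat the standard quantum limit experimentally. Heisenberg scaling was later reported for a two-mode analog [10]. We adopt the cyclic operating principle of Ref. [9].

Three questions remain. Is there a formula for the sensitivity of the depleted interferometer that covers every seed? Which seeds give Heisenberg scaling in the total atom number? What is the best possible coefficient? We answer them in the limit $N\to\infty$. To our knowledge, none of the three answers was previously available.

Our method has two mathematical precedents. Paul [11] showed, for one degree of freedom, that a wave packet launched at a hyperbolic point is rebuilt after a logarithmic time, with its profile changed by an inversion and a Fourier transform (see also Ref. [12]). We derive a map of this type for the three-mode many-body problem. The derivation superposes coherent states along classical orbits, an idea used for quasimodes in Ref. [13]. Related spinor dynamics has been treated in the truncated Wigner approximation [14], which we do not use.

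Section II defines the problem, and Sec. III presents the general solution. Section IV applies it to Fock states, coherent spin states, and optimal states. Section V concludes. The appendices contain the proof of the dynamical limit theorem and the integrals for the unseeded device.

## II. Problem definition and theoretical background

### A. Full spin Hamiltonian

In the single-mode approximation, the $N$ atoms evolve under [4,15]

$$
\hat H_{\rm spin}=\frac cN\left(\hat a_{+1}^\dagger\hat a_{-1}^\dagger\hat a_0^2+{\rm h.c.}\right)+\frac cN\left(\hat N_0-\tfrac12\right)\hat N_s+q\hat N_s ,
\tag{1}
$$

where $\hat N_s=\hat N_{+1}+\hat N_{-1}$. We fix $q/c$ in the dynamically unstable range $-2<q/c<0$ and define $\alpha\in(0,\pi/2)$ by

$$
\delta=1+\frac qc=\cos2\alpha,\qquad \chi=\sin2\alpha,\qquad \eta=\cos^2\alpha=1+\frac q{2c}.
\tag{2}
$$

Resonance means $\delta=0$, so that $\chi=1$ and $\eta=1/2$. Time is measured by $\xi=ct/\hbar$. For large $N$, $\xi$ and $\chi$ are the parameters of Ref. [4].

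We take $c>0$. Since Eq. (1) is real in the Fock basis, the case $c<0$ follows by conjugating the initial Fock amplitudes and reversing the sign of the imprinted phase.

We identify $|N_{+1},N-N_s,N_{-1}\rangle$ with the vector $|N_{+1},N_{-1}\rangle$ of the two-mode Fock space $\mathcal F$. On the subspace $N_s\le N$, let

$$
\hat h=\hat H_{\rm spin}/c+\delta,\qquad \hat x=\hat N_s/N .
\tag{3}
$$

Both operators are set to zero on the orthogonal complement. We write $\hat U(\xi)=e^{-i\hat h\xi}$ and $\hat x(\xi)=\hat U^\dagger(\xi)\hat x\hat U(\xi)$.

### B. Spinor BEC interferometer

The sequence consists of spin mixing for a time $\xi_1$, linear imprinting of the phase $\theta$, and spin mixing for a time $\xi_3$:

$$
|\Psi_{\rm out}\rangle=\hat U(\xi_3)\,e^{-i\theta\hat N_s/2}\,\hat U(\xi_1)|\Psi(0)\rangle .
\tag{4}
$$

The first and third steps use the same $c$ and $q$.

We assume that $|\Psi(0)\rangle$ converges in $\mathcal F$ to a unit vector $\psi$ as $N\to\infty$, and we call $\psi$ the seed. This covers Fock states and coherent spin states with fixed initial side mode populations $\overline N_{\pm1}$. We write $\overline N_s=\overline N_{+1}+\overline N_{-1}$.

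### C. Quantifying the interferometer performance

If the phase is inferred from the mean of a real function $F$ of the measured population fraction, error propagation gives

$$
\Delta\theta_F=\frac{\Delta F(\hat x)}{|\partial_\theta\langle F(\hat x)\rangle|},
\tag{5}
$$

evaluated in $|\Psi_{\rm out}\rangle$. The choice $F(x)=x$ gives the sensitivity $\Delta\theta_{\rm ep}$ of Ref. [4]. The quantum Cramér-Rao bound [1] implies

$$
\Delta\theta_F\ge\Delta\theta_{\rm QCR}=\frac1{\Delta N_s(\xi_1)}\ge\frac2N .
\tag{6}
$$

The last inequality holds for every $N$-atom state because $0\le\hat N_s\le N$.

### D. Undepleted pump approximation

The UPA Hamiltonian is

$$
\hat h_\infty=\hat a_{+1}^\dagger\hat a_{-1}^\dagger+\hat a_{+1}\hat a_{-1}+\delta(\hat N_s+1).
$$

Introduce the vector $\hat{\mathbf a}$ with components $(\hat a_{+1}+\hat a_{-1})/\sqrt2$ and $i(\hat a_{+1}-\hat a_{-1})/\sqrt2$, and the quadratures

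$$
\mathbf X=\frac{e^{i\alpha}\hat{\mathbf a}+e^{-i\alpha}\hat{\mathbf a}^\dagger}{\sqrt2},\qquad
\mathbf Y=\frac{e^{-i\alpha}\hat{\mathbf a}+e^{i\alpha}\hat{\mathbf a}^\dagger}{\sqrt2}.
\tag{7}
$$

They satisfy $[X_i,Y_j]=i\chi\delta_{ij}$ and $\hat h_\infty=(\mathbf X\cdot\mathbf Y+\mathbf Y\cdot\mathbf X)/2$.

We represent seeds by wave functions $\psi(\mathbf X)\in L^2(\mathbb R^2)$, with $\mathbf Y=\chi\mathbf P$ and $\mathbf P=-i\nabla$. The UPA dynamics is then a dilation,

$$
(e^{-i\hat h_\infty\xi}\psi)(\mathbf X)=e^{-\chi\xi}\psi(e^{-\chi\xi}\mathbf X).
\tag{8}
$$

The amplified observable is

$$
\hat Q=|\mathbf X|^2=\hat N_s+1+\left(e^{2i\alpha}\hat a_{+1}\hat a_{-1}+{\rm h.c.}\right).
\tag{9}
$$

The vacuum has the wave function $\psi_0=\pi^{-1/2}\exp[-(1-i\delta/\chi)Q/2]$. The magnetization $\hat\ell=\hat N_{+1}-\hat N_{-1}$ generates rotations of the $\mathbf X$ plane.

Finite combinations of Fock states form a core for $\hat h_\infty$, and $\hat h\to\hat h_\infty$ on each of them. Convergence of self-adjoint operators on a common core implies strong convergence of their unitary groups (Ref. [16], Theorems VIII.25 and VIII.21). Hence

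$$
\hat U(\xi)\to e^{-i\hat h_\infty\xi}\qquad\text{for fixed }\xi .
\tag{10}
$$

All operator limits in this paper are strong limits: they hold in norm on every fixed vector.

## III. Solutions for the depleted interferometer

### A. General solution

The mean-field orbit that leaves the state $N_s=0$ and returns to it has side mode fraction $\eta\,{\rm sech}^2\sigma$, where $\sigma=\chi\xi+{\rm const}$. We write this pulse as $\eta S(e^{2\sigma})$ and define

$$
S(u)=\frac{4u}{(1+u)^2},\qquad \Lambda=8\chi^2\eta N .
\tag{11}
$$

We also define two unitary operators on $L^2(\mathbb R^2)$:

$$
(\mathcal K\psi)(\mathbf Y)=\frac1{|\mathbf Y|^2}\,\psi\!\left(\frac{\mathbf Y}{|\mathbf Y|^2}\right),\qquad
(\mathcal T\psi)(\mathbf X)=\int\frac{d^2Y}{2\pi\chi}\,e^{i\mathbf X\cdot\mathbf Y/\chi}(\mathcal K\psi)(\mathbf Y).
\tag{12}
$$

Thus $\mathcal T$ is an inversion in the unit circle followed by a Fourier transform.

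**Theorem 1.** There are real numbers $\omega_N$ such that, for every $\mu>0$ and $N\to\infty$,

$$
\hat x\!\left(\frac{\ln(\mu\Lambda)}{2\chi}\right)\to\eta S(\mu\hat Q),\qquad
e^{i\omega_N}\hat U\!\left(\frac{\ln\Lambda}{\chi}\right)\to\mathcal T .
\tag{13}
$$

The proof is given in Appendices A and B. The first limit says that $\hat Q$ sets the timing of the first population pulse. The second says that the atoms then return to the pump and leave behind the new seed $\mathcal T\psi$.

Since $\mathcal T$ is unitary, the adjoints in the second limit also converge. Products of uniformly bounded, strongly convergent operators converge strongly. For the $j$th pulse we therefore obtain

$$
\hat x\!\left(\frac{\ln(\mu\Lambda^{2j-1})}{2\chi}\right)\to\eta S(\mu\hat Q_j),\qquad
\hat Q_j=(\mathcal T^\dagger)^{j-1}\hat Q\,\mathcal T^{j-1}.
\tag{14}
$$

The identity $\nabla^2[u(\mathbf Y/|\mathbf Y|^2)]=|\mathbf Y|^{-4}(\nabla^2u)(\mathbf Y/|\mathbf Y|^2)$ gives

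$$
\hat Q_2=\chi^2\mathcal K(-\nabla^2)\mathcal K=-\chi^2\,\hat Q\,\nabla^2\hat Q .
\tag{15}
$$

Its domain is the image of the Sobolev space $H^2(\mathbb R^2)$ under $\mathcal K$. Because $\hat Q_2$ does not commute with $\hat Q$, a phase imprinted during the first pulse changes the timing of the second.

### B. Side mode population and phase sensitivity

We imprint during the first pulse and measure during the second:

$$
\xi_1=\frac{\ln(\mu_1\Lambda)}{2\chi},\qquad
\xi_1+\xi_3=\frac{\ln(\mu_3\Lambda^3)}{2\chi},\qquad
\theta=\frac{2\varphi}N .
\tag{16}
$$

The interferometer parameters $\mu_1>0$, $\mu_3>0$, and $\varphi$ do not depend on $N$. Define

$$
\hat G=\eta S(\mu_1\hat Q),\qquad \hat M=\eta S(\mu_3\hat Q_2).
\tag{17}
$$

A subscript $\varphi$ denotes an average or a fluctuation in the state $\psi_\varphi=e^{-i\varphi\hat G}\psi$.

**Theorem 2.** For every seed and every continuous $F$, the output mean of $F(\hat x)$ converges to $\langle F(\hat M)\rangle_\varphi$. Moreover,

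$$
\lim_{N\to\infty}N\Delta\theta_F=\frac{2\,\Delta_\varphi F(\hat M)}{|\langle[\hat G,F(\hat M)]\rangle_\varphi|},\qquad
\lim_{N\to\infty}N\Delta\theta_{\rm QCR}=\frac1{\Delta G}.
\tag{18}
$$

The first formula holds whenever its denominator is nonzero.

*Proof.* Put $\hat G_N=\hat x(\xi_1)$ and $\hat M_N=\hat x(\xi_1+\xi_3)$. Equation (4) becomes

$$
|\Psi_{\rm out}\rangle=\hat U(\xi_1+\xi_3)e^{-i\varphi\hat G_N}|\Psi(0)\rangle .
$$

The output mean, its $\varphi$ derivative, and the second moment are the averages of $F(\hat M_N)$, $i[\hat G_N,F(\hat M_N)]$, and $F(\hat M_N)^2$ in $e^{-i\varphi\hat G_N}|\Psi(0)\rangle$.

By Eq. (14), $\hat G_N\to\hat G$ and $\hat M_N\to\hat M$. All spectra lie in $[0,1]$, so polynomial approximation extends the convergence to continuous functions of these operators. The three averages therefore converge, and so does $\Delta G_N$. Finally, $\partial_\theta=(N/2)\partial_\varphi$. ∎

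The same proof covers imprinting in pulse $j$ and readout in pulse $k>j$, with $\hat Q_j$ and $\hat Q_k$ in Eq. (17).

Independent additive counting noise of root-mean-square size $o(N)$ leaves Eq. (18) unchanged. Indeed, extend $F$ by constants outside $[0,1]$. Averaging over the noise then replaces $F$ and $F^2$ by functions that converge uniformly to them.

Equation (18) also connects to the UPA. For Fock and coherent seeds and small $\mu_1$, it gives $\Delta N_s(\xi_1)\simeq e^{2\chi\xi_1}\Delta Q/(2\chi^2)$. For a Fock state, $(\Delta Q)^2=1+\overline N_s+2\overline N_{+1}\overline N_{-1}$. This reproduces the large-gain form of the fluctuation found in Ref. [4].

### C. Heisenberg scaling for every initial state

It remains to show that the signal in Eq. (18) does not vanish identically. We use two facts.

1. The spectra of $\hat G$ and $\hat M$ are purely absolutely continuous. Both operators are unitarily equivalent to multiplication by a function $\eta S(\mu|\mathbf X|^2)$, under which null sets have null preimages.
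2. A product $u(\mathbf X)v(\mathbf P)$ is compact if $u$ and $v$ are bounded and vanish at infinity. Truncating $u$ and $v$ approximates it in norm by Hilbert-Schmidt operators.

**Theorem 3.** Fix any seed and any $\mu_1,\mu_3>0$. For all $\varphi$ outside a discrete set, $N\Delta\theta_{\rm ep}$ converges to a finite constant.

*Proof.* The function $\varphi\mapsto\langle\hat M\rangle_\varphi$ is real analytic because $\hat G$ is bounded. It is positive because $\hat M\ge0$ has no kernel. We show that it tends to zero as $\varphi\to\infty$.

Let $\hat\Pi$ project onto an annulus $1/R\le|\mathbf X|\le R$. By Eq. (15), $\mathcal K\hat M\mathcal K$ is a function of $\mathbf P$ that vanishes at infinity. Since $\mathcal K\hat\Pi\mathcal K=\hat\Pi$, fact 2 shows that $\hat M\hat\Pi$ is compact.

By fact 1 and the Riemann-Lebesgue lemma, $\psi_\varphi\to0$ weakly. Since $\hat\Pi$ commutes with $\hat G$,

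$$
\limsup_{\varphi\to\infty}\|\hat M\psi_\varphi\|\le\|(1-\hat\Pi)\psi\| .
$$

The right side vanishes as $R\to\infty$. Thus $\langle\hat M\rangle_\varphi$ is not constant, and its derivative $i\langle[\hat G,\hat M]\rangle_\varphi$ has only isolated zeros. Theorem 2 completes the proof. ∎

By Eq. (6), the scaling $1/N$ is optimal. The total spin-mixing time is $[3\hbar/(2c\chi)]\ln N+O(\hbar/c)$.

## IV. Explicit results for various initial states

The quantum Cramér-Rao bound depends on the seed only through the probability density $p(Q)$ of $\hat Q$. The components of $\mathbf X$ are ordinary oscillator quadratures, so these densities are those of a two-dimensional oscillator (Table I).

**Table I.** Densities of $\hat Q$. Here $k=\min(\overline N_{+1},\overline N_{-1})$ and $l=|\overline N_{+1}-\overline N_{-1}|$. The function $L_k^l$ is a Laguerre polynomial, $I_0$ is a modified Bessel function, and $Q_0$ is given in Eq. (26).

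| Seed | $p(Q)$ |
|---|---|
| Vacuum | $e^{-Q}$ |
| Pure Fock state | $\frac{k!}{(k+l)!}Q^le^{-Q}[L_k^l(Q)]^2$ |
| Coherent spin state | $e^{-Q-Q_0}I_0(2\sqrt{QQ_0})$ |

The function $S(e^v)={\rm sech}^2(v/2)$ has maximal slope $2/(3\sqrt3)$. Consequently, for every $\mu_1$,

$$
\lim_{N\to\infty}N\Delta\theta_{\rm QCR}\ge\frac{3\sqrt3}{2\eta\,\Delta(\ln Q)} .
\tag{19}
$$

A useful seed must therefore have large *relative* fluctuations of $\hat Q$. In the UPA, the absolute fluctuations are what matter.

### A. Pure Fock state

Consider the resonant device with readout on the rising edge of the second pulse. That is, we let $\mu_3\to0$ after $N\to\infty$.

For a Fock seed, $\psi_\varphi$ is a Schwartz function. Hence $\mathcal K\psi_\varphi$ is smooth, and it and its derivatives are $O(|\mathbf Y|^{-2})$ at infinity. It follows that $\psi_\varphi$ lies in the domain of $\hat Q_2$, and the spectral theorem gives $\hat M\psi_\varphi/(4\eta\mu_3)\to\hat Q_2\psi_\varphi$. Equation (18) reduces to

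$$
C(\varphi)\equiv\lim_{\mu_3\to0}\lim_{N\to\infty}N\Delta\theta_{\rm ep}
=\frac{2\Delta_\varphi Q_2}{|\partial_\varphi\langle\hat Q_2\rangle_\varphi|}.
\tag{20}
$$

Let a prime denote $\partial_Q$, and put $B=Q^3G'$. In the sector of magnetization $\ell$, Eq. (15) gives $e^{i\varphi\hat G}\hat Q_2e^{-i\varphi\hat G}=\hat R_0+\varphi\hat R_1+\varphi^2\hat R_2$, where

$$
\hat R_0=-4(Q\partial_Q)^2Q+\ell^2Q,\qquad
\hat R_1=4i(2B\partial_Q+B'),\qquad
\hat R_2=4Q^3G'^2 .
\tag{21}
$$

On resonance, the radial wave function of a Fock state can be chosen real. The radial parts of $\hat R_0\psi$ and $\hat R_2\psi$ are then real, while that of $\hat R_1\psi$ is imaginary. The signal slope is therefore $2\varphi\langle\hat R_2\rangle$, and the variance is

$$
(\Delta R_0)^2+\varphi^2\left[\|\hat R_1\psi\|^2+2\,{\rm Cov}(\hat R_0,\hat R_2)\right]+\varphi^4(\Delta R_2)^2 .
$$

All averages here are taken in the seed. The best working point is $\varphi^2=\Delta R_0/\Delta R_2$, where

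$$
\min_\varphi C=\frac{\sqrt{\|\hat R_1\psi\|^2+2\,{\rm Cov}(\hat R_0,\hat R_2)+2\Delta R_0\Delta R_2}}{\langle\hat R_2\rangle}.
\tag{22}
$$

For the vacuum, every term reduces to the exponential integral $E_1(1/\mu_1)$. Appendix C evaluates them at $\mu_1=10$ and finds

$$
\min_\varphi C\approx18.91,\qquad \lim_{N\to\infty}N\Delta\theta_{\rm QCR}\approx7.18 .
\tag{23}
$$

For a sufficiently small fixed $\mu_3$ and all sufficiently large $N$, the unseeded resonant interferometer therefore achieves

$$
\Delta\theta_{\rm ep}<19/N .
\tag{24}
$$

For single-sided seeding, $p(Q)$ is a gamma density of shape $\overline N_s+1$. Its logarithmic variance is $\sum_{n>\overline N_s}n^{-2}<(\overline N_s+1/2)^{-1}$. Equation (19) yields

$$
\lim_{N\to\infty}N\Delta\theta_{\rm QCR}>\frac{3\sqrt3}{2\eta}\sqrt{\overline N_s+\tfrac12}.
\tag{25}
$$

On resonance, the right side exceeds 19 for $\overline N_s\ge13$. With such a seed, no choice of $\mu_1$ and no measurement matches the unseeded result (24).

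This contrasts with the UPA, where a single-sided Fock seed improves the sensitivity by the factor $\sqrt{\overline N_s+1}$ at fixed gain [4]. A large seed makes the pulse arrive earlier, but it also makes the arrival time more definite. Once the pulse height is limited by $N$, this reduces the attainable number fluctuation.

### B. Coherent spin state

Write $\langle\hat a_{+1}\hat a_{-1}\rangle=(\overline N_{+1}\overline N_{-1})^{1/2}e^{-i\overline\theta}$, as in Ref. [4]. The vector $\mathbf X$ is Gaussian, with variance $1/2$ per component and squared mean

$$
Q_0=\overline N_s+2\sqrt{\overline N_{+1}\overline N_{-1}}\,\cos(\overline\theta-2\alpha).
\tag{26}
$$

The two populations and the relative phase thus enter the quantum Cramér-Rao bound through a single number.

The density in Table I is a mixture of gamma densities of shape $n+1$, where $n$ is Poisson distributed with mean $Q_0$. Given $n$, the variance of $\ln Q$ is at most $2/(n+1)$, whose average is at most $2/Q_0$.

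The conditional mean of $\ln Q$ increases by $1/(n+1)$ when $n$ increases by 1. The Poisson Poincaré inequality,

$$
{\rm Var}\,u(n)\le Q_0\langle[u(n+1)-u(n)]^2\rangle ,
$$

bounds its variance by $2Q_0\langle[(n+1)(n+2)]^{-1}\rangle\le2/Q_0$. Hence $[\Delta(\ln Q)]^2\le4/Q_0$, and

$$
\lim_{N\to\infty}N\Delta\theta_{\rm QCR}\ge\frac{3\sqrt3}{4\eta}\sqrt{Q_0}.
\tag{27}
$$

A large single-sided coherent seed, for which $Q_0=\overline N_s$, is again harmful. For balanced double-sided seeding with $\overline\theta=\pi+2\alpha$, one has $Q_0=0$. The limiting quantum Cramér-Rao bound then equals that of the vacuum for every seed size.

### C. Optimal initial state

We now optimize the seed together with the function $F$ applied to the measured population.

**Theorem 4.** For any $\mu_1,\mu_3>0$,

$$
\inf_{\psi,F,\varphi}\ \lim_{N\to\infty}N\Delta\theta_F
=\inf_\psi\ \lim_{N\to\infty}N\Delta\theta_{\rm QCR}
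=\frac2\eta .
\tag{28}
$$

The first infimum runs over choices with a nonzero signal in Eq. (18). It is unchanged if $\varphi=0$ and the seed is restricted to finite superpositions of Fock states.

*Proof.* Since $0\le\hat G\le\eta$, we have $\Delta G\le\eta/2$. By Eqs. (6) and (18), both infima are at least $2/\eta$.

For the converse, fix a small $\epsilon>0$. Choose a unit vector $u$, supported in a thin annulus around $\mu_1Q=1$, with $\|(\hat G-\eta)u\|\le\epsilon$. Define

$$
\hat Z_\kappa={\rm sign}[\sin(\kappa\hat M)].
$$

By fact 1 of Sec. III C, $\hat Z_\kappa$ is a self-adjoint unitary operator. It tends weakly to zero as $\kappa\to\infty$, because the square wave has zero mean.

Let $\hat\Pi_E$ project onto $\hat Q_2\le E$. Conjugation by $\mathcal K$ and fact 2 show that $\hat G\hat\Pi_E$ is compact. Since $\hat Z_\kappa$ commutes with $\hat\Pi_E$,

$$
\limsup_{\kappa\to\infty}\|\hat G\hat Z_\kappa u\|\le\|(1-\hat\Pi_E)u\| .
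$$

The right side vanishes as $E\to\infty$. We can therefore fix $\hat Z=\hat Z_\kappa$ with $\|\hat G\hat Zu\|\le\epsilon$. Take the normalized seed

$$
\psi=\frac{1+i\hat Z}{\sqrt2}\,u .
\tag{29}
$$

Then $\|\hat G\psi-\eta u/\sqrt2\|\le\sqrt2\epsilon$ and $\hat Z\psi=(\hat Z+i)u/\sqrt2$. It follows that

$$
|\langle[\hat G,\hat Z]\rangle|=2|{\rm Im}\langle\hat Z\psi|\hat G\psi\rangle|\ge\eta-2\sqrt2\,\epsilon .
$$

Now replace the square wave by a continuous $F$ with $|F|\le1$, and truncate and normalize the Fock expansion of $\psi$. By dominated convergence and the boundedness of all operators involved, the signal can be kept above $\eta-3\epsilon$. Since $\Delta F(\hat M)\le1$, Eq. (18) gives $\lim N\Delta\theta_F\le2/(\eta-3\epsilon)$. Equation (6) gives the same upper bound for $\Delta\theta_{\rm QCR}$. ∎

The first spin-mixing step amplifies the seed (29) into a superposition of $N_s\approx\eta N$ and $N_s\ll N$. The two components interfere in the second pulse, producing fringes whose spacing is a fixed fraction of $N$.

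Since $\eta\to1$ as $q/c\to0^-$, Theorem 4 has the following consequence. For every $\epsilon>0$, there are a ratio $q/c$, a seed with finitely many atoms, and a function $F$, all independent of $N$, such that

$$
\frac2N\le\Delta\theta_F\le\frac{2+\epsilon}N
\tag{30}
$$

for all sufficiently large $N$. No $N$-atom state or measurement can improve the coefficient 2 for this phase shifter.

## V. Conclusions

Equation (18) extends the analytical theory of the spinor BEC interferometer to a macroscopically depleted pump and an arbitrary seed. Its main consequences are:

(i) Every seed gives Heisenberg scaling in the total atom number, using only the mean population. The Hamiltonian is the same before and after the phase shift, the duration is logarithmic in $N$, and counting noise of size $o(N)$ is tolerated.

(ii) The ranking of initial states changes with depletion. For imprinting in the first pulse, the phase uncertainty of single-sided Fock and coherent seeds grows at least as $\sqrt{\overline N_s}/N$.

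(iii) The optimal coefficient is $2/\eta$. A seed whose size does not grow with $N$ suffices to come arbitrarily close to the absolute bound $2/N$.

These results concern local phase estimation in the lossless single-mode model, with the seed and $q/c$ fixed as $N\to\infty$. We have not derived a convergence rate. The constant 19 is an upper bound for the vacuum and is not claimed to be its optimum. Theorem 4 uses tailored seeds and a nonlinear function of the atom count. The preparation of these seeds, and the optimal coefficient for the mean population alone, remain open.

## Appendix A: Wave packets on the separatrix

This appendix constructs approximate solutions of the full Schrödinger equation. Primes denote $\partial_\sigma$. Constants $C$ may depend on $\alpha$ and on the wave packet profile, but not on $N$ or on the position of the packet.

### 1. Coherent states

Let $\tau=\tanh\sigma$ and $\mathbf e_\beta=(\cos\beta,\sin\beta)$, and define

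$$
b=\sin\alpha-i\tau\cos\alpha,\qquad d=\cos\alpha+i\tau\sin\alpha,\qquad r=\cos\alpha\,{\rm sech}\,\sigma .
$$

Put $x=r^2$, $\nu=Nx$, and $g=id/b$. Then

$$
|b|^2=1-x,\qquad b^2=x-\delta-i\chi\tau,\qquad \nu'=-2\tau\nu .
\tag{A1}
$$

The functions $b$, $d$, and $g$ are bounded and bounded away from zero. Consider the normalized $N$-atom states

$$
\Phi(\sigma,\beta)=\frac{e^{iN\chi\tau/2}}{\sqrt{N!}}\left(b\,\hat a_0^\dagger+r\,\mathbf e_\beta\cdot\hat{\mathbf a}^\dagger\right)^N|0,0,0\rangle .
\tag{A2}
$$

Their Fock amplitudes are

$$
e^{iN\chi\tau/2}\sqrt{\frac{N!}{N_{+1}!N_0!N_{-1}!}}\;b^{N_0}(r/\sqrt2)^{N_s}e^{-i\ell\beta}.
$$

Using $r'/r-b'/b=g$ and $b'/b+i\chi\tau'/2=-xg$, we find

$$
\Phi'=g(\hat N_s-\nu)\Phi,\qquad \partial_\beta^2\Phi=-\hat\ell^2\Phi .
\tag{A3}
$$

### 2. Norm estimate

The overlap of two such states has modulus $|\zeta_1^\dagger\zeta_2|^N$, where $\zeta_i=(b_i,r_i\mathbf e_{\beta_i})$. Lagrange's identity and $b/r=\tan\alpha\cosh\sigma-i\sinh\sigma$ give

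$$
\begin{aligned}
1-|\zeta_1^\dagger\zeta_2|^2
&\ge|b_1r_2\mathbf e_{\beta_2}-b_2r_1\mathbf e_{\beta_1}|^2\\
&\ge2\min(1,\tan^2\alpha)\,x_1x_2\cosh(\sigma_1+\sigma_2)\\
&\quad\times\left[\cosh(\sigma_1-\sigma_2)-\cos(\beta_1-\beta_2)\right].
\end{aligned}
$$

Suppose that $|\sigma_i-s|\le R$, and take $|\beta_1-\beta_2|\le\pi$. The modulus of the overlap is then at most

$$
\exp\left\{-c_R\,\nu(s)\left[(\sigma_1-\sigma_2)^2+(\beta_1-\beta_2)^2\right]\right\},
$$

where $c_R>0$ depends only on $R$ and $\alpha$. The integral of this kernel over either point is at most $\pi/[c_R\nu(s)]$. For $u(\sigma,\beta)$ supported in $|\sigma-s|\le R$, Schur's test therefore gives

$$
\left\|\int u\,\Phi\,d\sigma\,d\beta\right\|\le C\,\nu(s)^{-1/2}\|u\|_{L^2}.
\tag{A4}
$$

### 3. Action of the Hamiltonian

Let $z=x/b^2$. The Fock amplitudes show that

$$
\hat a_0^{\dagger2}\hat a_{+1}\hat a_{-1}\Phi=\frac z2\hat N_0(\hat N_0-1)\Phi,\qquad
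\hat a_{+1}^\dagger\hat a_{-1}^\dagger\hat a_0^2\Phi=\frac{\hat N_s^2-\hat\ell^2}{2z}\Phi .
$$

Thus $\hat h\Phi=[\mathcal P(\hat N_s)-b^2\hat\ell^2/(2\nu)]\Phi$, with

$$
\mathcal P(n)=\frac{z(N-n)(N-n-1)}{2N}+\frac{n^2}{2Nz}+\delta(n+1)-\frac{n(n+1/2)}N .
$$

We expand this quadratic polynomial about $n=\nu$. The part of $\mathcal P(\nu)$ proportional to $N$ is $Nx({\rm Re}\,b^2+\delta-x)$, which vanishes by Eq. (A1). The exact result is

$$
\mathcal P(n)=\delta-\frac{x\sin\alpha}b+\left(i\chi g+\frac{z-1}{2N}\right)(n-\nu)+\frac\gamma\nu(n-\nu)^2,
\tag{A5}
$$

where $\gamma=(\delta+i\chi\tau)^2/(2b^2)$.

For smooth, compactly supported $u$, Eq. (A3) and integration by parts give

$$
\begin{aligned}
\int u(\hat N_s-\nu)\Phi&=-\int(u/g)'\,\Phi,\\
\int u(\hat N_s-\nu)^2\Phi&=\int\left\{[(u/g)'/g]'+u\nu'/g\right\}\Phi .
\end{aligned}
\tag{A6}
$$

Consequently,

$$
\hat h\int u\,\Phi=\int(-i\chi u'+Vu+\mathcal Eu)\,\Phi ,
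\tag{A7}
$$

where

$$
V=\delta-\frac{x\sin\alpha}b+\frac{i\tau(\delta+i\chi\tau)^2}{bd}
$$

and

$$
\mathcal Eu=-\left[\frac{(z-1)u}{2Ng}\right]'+\left[\frac1g\left(\frac{\gamma u}{\nu g}\right)'\right]'+\frac{b^2}{2\nu}\partial_\beta^2u .
$$

The functions $z$, $\gamma$, and $1/g$ are rational in $\tau$, with no poles on $[-1,1]$. Also, $|\nu'/\nu|\le2$ and $1/N\le1/\nu$. Hence $\mathcal E$ is a second-order differential operator whose coefficients are bounded by $C/\nu$.

### 4. Transport equation

Define $A(\sigma)$ by

$$
\frac{A'}A=\tau-\frac{iV}\chi,\qquad A_-\equiv A(-\infty)=\frac{\chi-i\delta}{\sqrt{2\pi}}.
\tag{A8}
$$

At $\tau=\pm1$, one has $V=\mp i\chi$. Thus $A'/A=O(1-\tau^2)$ is integrable. It follows that $A$ and its first two derivatives are bounded and that $A_+=A(+\infty)$ exists. Since $V(-\tau)=V(\tau)^*$, the real part of $A'/A$ is odd. Therefore

$$
|A_+|=|A_-|=(2\pi)^{-1/2}.
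\tag{A9}
$$

Let $\psi$ be smooth and compactly supported in $\mathbb R^2\setminus\{0\}$, and put $f(y,\beta)=e^y\psi(e^y\mathbf e_\beta)$. Define

$$
W_s\psi=\int\sqrt{\nu(\sigma)}\,A(\sigma)f(\sigma-s,\beta)\,\Phi(\sigma,\beta)\,d\sigma\,d\beta .
\tag{A10}
$$

The choice (A8) cancels the term $V$ in Eq. (A7). The norm estimate (A4) then yields

$$
\|(\hat h-i\chi\partial_s)W_s\psi\|\le C/\nu(s).
\tag{A11}
$$

Finally, $x(y+s)=\eta S(e^{2s}Q)$ for $Q=e^{2y}$. The first line of Eq. (A6) and Eq. (A4) therefore give

$$
\|\hat xW_s\psi-W_s[\eta S(e^{2s}\hat Q)\psi]\|\le C/N .
\tag{A12}
$$

## Appendix B: Proof of Theorem 1

All operators in Eq. (13) have norm at most 1. It thus suffices to consider the dense set of functions $\psi$ used in Eq. (A10).

Let $s_N=\frac12\ln\Lambda$. We use the UPA for a time $L/\chi$ at each end of the orbit and the wave packet $W_s\psi$ in between. The limit $N\to\infty$ is taken first, followed by $L\to\infty$. The symbol $\varepsilon_L$ denotes quantities that are independent of $N$ and vanish as $L\to\infty$.

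### 1. Propagation

For $|s|\le s_N-L$, Duhamel's formula and Eq. (A11) give

$$
\left\|\hat U\!\left(\frac{s+s_N-L}\chi\right)W_{L-s_N}\psi-W_s\psi\right\|
\le\frac CN\int_{L-s_N}^{s_N-L}\cosh^2v\,dv\le Ce^{-2L}.
\tag{B1}
$$

### 2. The ends of the orbit

Factoring out the phase of the pump amplitude in Eq. (A2) produces $e^{iN\vartheta}$, with $\vartheta=\chi\tau/2+\arg b$. Its derivative is

$$
\vartheta'=-\frac\chi2(1-\tau^2)\frac x{1-x}=O(x^2).
$$

Let $\vartheta_\pm=\vartheta(\pm\infty)$. If $N\to\infty$ and $\sigma\to\pm\infty$ while $\nu$ converges to a finite value, then $N(\vartheta-\vartheta_\pm)=O(\nu^2/N)\to0$.

In the same limit, the binomial Fock amplitudes converge to Poisson amplitudes. All the states are normalized, so the convergence holds in norm. Hence $e^{-iN\vartheta_\pm}\Phi$ tends to the two-mode coherent state with

$$
\langle\hat{\mathbf a}\rangle=\pm ie^{\mp i\alpha}\sqrt\nu\,\mathbf e_\beta .
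$$

By Eq. (7), this state is the vacuum translated in position by $\sqrt{2\nu}\,\chi\,\mathbf e_\beta$ for the lower sign. For the upper sign, it is the vacuum translated in momentum by $\sqrt{2\nu}\,\mathbf e_\beta$.

### 3. Departure

Put $\sigma=y-s_N$, so that $\nu\to e^{2y}/(2\chi^2)$. Let $\psi_L(\mathbf X)=e^{-L}\psi(e^{-L}\mathbf X)$. Dominated convergence in Eq. (A10), with the substitution $\mathbf X_0=e^y\mathbf e_\beta$, gives

$$
e^{-iN\vartheta_-}W_{L-s_N}\psi\to\frac{A_-}{\sqrt2\chi}\,\psi_0*\psi_L=\frac{\psi_0*\psi_L}{\int\psi_0}.
\tag{B2}
$$

Here $*$ denotes convolution, and the equality follows from Eq. (A8).

The right side differs from $\psi_L$ in norm by at most

$$
C\int|\psi_0(\mathbf X_0)|\,\|\psi(\,\cdot-e^{-L}\mathbf X_0)-\psi\|\,d^2X_0=\varepsilon_L .
\tag{B3}
$$

By Eqs. (8) and (10), $\hat U(L/\chi)\psi\to\psi_L$. Combining this with Eqs. (B1)–(B3), we obtain

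$$
\limsup_{N\to\infty}\ \sup_{|s|\le s_N-L}\left\|\hat U\!\left(\frac{s+s_N}\chi\right)\psi-e^{-iN\vartheta_-}W_s\psi\right\|\le\varepsilon_L .
\tag{B4}
$$

Set $s=\frac12\ln\mu$ and $\hat U=\hat U((s+s_N)/\chi)$. Apply Eq. (B4) to both $\psi$ and $\eta S(\mu\hat Q)\psi$, and use Eq. (A12). Since $L$ is arbitrary,

$$
\|\hat x\hat U\psi-\hat U\eta S(\mu\hat Q)\psi\|\to0 .
$$

This is the first limit in Eq. (13).

### 4. Return

Put $\sigma=y+s_N-L$. The limiting momentum displacement is $\mathbf P_0=\chi^{-1}e^{L-y}\mathbf e_\beta$, and $\sqrt\nu\to|\mathbf P_0|/\sqrt2$.

The momentum wave function of $e^{i\hat h_\infty L/\chi}\mathcal T\psi$ is

$$
\phi_L(\mathbf P)=\chi e^{-L}(\mathcal K\psi)(\chi e^{-L}\mathbf P).
$$

We have $f(y,\beta)=|\mathbf P_0|\phi_L(\mathbf P_0)$ and $d^2P_0=|\mathbf P_0|^2dy\,d\beta$. In momentum space, therefore,

$$
e^{-iN\vartheta_+}W_{s_N-L}\psi\to\frac{A_+}{\sqrt2}\,\tilde\psi_0*\phi_L ,
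\tag{B5}
$$

where $\tilde\psi_0$ is the unitary Fourier transform of $\psi_0$.

Now $\int\tilde\psi_0=2\pi\psi_0(0)=2\sqrt\pi$. The estimate used in Eq. (B3) shows that the right side of Eq. (B5) is within $\varepsilon_L$ of $\sqrt{2\pi}A_+\phi_L$. The factor $\sqrt{2\pi}A_+$ has modulus 1 by Eq. (A9).

Define $\omega_N=N(\vartheta_--\vartheta_+)-\arg A_+$, which is independent of $\psi$ and $L$. Equation (B4) at $s=s_N-L$ gives

$$
\limsup_{N\to\infty}\left\|e^{i\omega_N}\hat U\!\left(\frac{2s_N-L}\chi\right)\psi-e^{i\hat h_\infty L/\chi}\mathcal T\psi\right\|\le\varepsilon_L .
$$

Apply $\hat U(L/\chi)$, use Eq. (10), and let $L\to\infty$. This proves the second limit in Eq. (13). ∎

## Appendix C: Integrals for the vacuum state

Write $\mu=\mu_1$, $v=(1+\mu Q)^{-1}$, and $J_n=\int_0^\infty v^ne^{-Q}dQ$. A substitution and integration by parts give

$$
J_1=\frac{e^{1/\mu}}\mu E_1(1/\mu),\qquad J_{n+1}=\frac{1-J_n}{n\mu}\quad(n\ge1).
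\tag{C1}
$$

Since $G=4\eta v(1-v)$,

$$
\langle\hat G\rangle=4\eta(J_1-J_2),\qquad \langle\hat G^2\rangle=16\eta^2(J_2-2J_3+J_4).
\tag{C2}
$$

On resonance, Eq. (21) gives $\hat R_0\psi_0=(-4Q+6Q^2-Q^3)\psi_0$. With $\langle Q^n\rangle=n!$, it follows that $\langle\hat R_0\rangle=2$ and $(\Delta R_0)^2=76$. The remaining terms are

$$
\hat R_2=\frac{16w}\mu,\qquad
\|\hat R_1\psi_0\|^2=16\langle(\partial_QB-B)^2\rangle=16\langle(\partial_QB)^2\rangle=\frac{64\langle j^2\rangle}{\mu^2},
$$

where

$$
w=v(1-v)^3(1-2v)^2,\qquad j=-1+9v^2-14v^3+6v^4 .
$$

All required averages thus reduce to Eq. (C1) and to moments of $Q$. For $\mu=10$, the value $E_1(0.1)\approx1.8229239584$ gives

$$
\begin{aligned}
\langle w\rangle&\approx0.0308509,&\langle w^2\rangle&\approx0.00120341,&\langle j^2\rangle&\approx0.638722,\\
\langle Qw\rangle&\approx0.0337910,&\langle Q^2w\rangle&\approx0.0573373,&\langle Q^3w\rangle&\approx0.1408113.
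\end{aligned}
$$

Hence $\|\hat R_1\psi_0\|^2\approx0.40878$, ${\rm Cov}(\hat R_0,\hat R_2)\approx0.01015$, $\Delta R_2\approx0.025380$, and $\langle\hat R_2\rangle\approx0.049361$. Equation (22) gives $18.91$, attained at $\varphi\approx18.5$. Equation (C2) gives $1/\Delta G\approx7.18$.
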